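\documentclass[a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage{bbm}
\usepackage{mathtools}
\usepackage{enumerate}

\newcommand{\set}[1]{{\left \{ #1 \right \}}}
\newcommand{\abs}[1]{{\left | #1 \right |}}
\newcommand{\bra}[1]{{\left( #1 \right) }}
\newcommand{\sbra}[1]{\left[ #1 \right] }
\newcommand{\one}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\:\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
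\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sharp Conditions for Orthogonal Intertwining \\ in Infinite Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Wagner proved that the orthogonal polynomials of a Poisson or Pascal process intertwine a consistent system of infinitely many particles with its $n$-particle dynamics, provided that all factorial moment measures are reversible. We replace this hypothesis by necessary and sufficient conditions. For Poisson and binomial processes, intertwining is equivalent to invariance, and as long as moments stay finite, invariance needs to be checked only for one and two particles. For the Pascal process, invariance is not enough: the exact additional condition is consistency of the time-reversed finite systems. We then turn to arbitrary point processes with finite local moments. Here we prove the intertwining relation for strongly consistent labeled systems with a strongly consistent time reversal. Under Wagner's unlabeled hypotheses, the extension to arbitrary point processes is false: we construct a system that is reversible for every finite number of particles, while the infinite system is stationary, not reversible and not intertwined.
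\end{abstract}

\tableofcontents

\section{Introduction}

Two Markov semigroups $(P_t)_{t \geq 0}$ and $(Q_t)_{t \geq 0}$ are \emph{intertwined} by a linear map $\Lambda$ when $\Lambda P_t = Q_t \Lambda$, see \cite{RogersPitman}. For particle systems, such relations are a way of expressing self-duality: the expectation of a suitable polynomial of degree $n$ in the configuration can be computed from the motion of $n$ particles. On lattices, independent random walkers, the inclusion process and the exclusion process have this property with Charlier, Meixner and Krawtchouk polynomials, respectively (\cite{FranceschiniGiardina}, \cite{RedigSau}). Carinci, Giardin\`a and Redig \cite{CGR} traced self-duality back to \emph{consistency}, which says that deleting a randomly chosen particle before or after the evolution gives the same result.

Floreani, Jansen, Redig and Wagner \cite{FJRW} carried this picture over to finite systems on Borel spaces. They showed that the orthogonal polynomials of a reversible distribution of a consistent system are intertwiners. An algebraic proof for the Pascal process is given in \cite{FJW}. For infinitely many particles, one wants hypotheses that involve the finite systems only. The result of this kind is due to Wagner \cite[Theorem~4.4]{Wagner}: if the factorial moment measures of a Poisson or a Pascal process are reversible for the unlabeled $n$-particle dynamics for every $n$, then the orthogonal polynomials of that process intertwine the infinite dynamics with the finite ones. He also noted that reversibility enters through a commutation relation, which for independent particles follows from invariance (\cite[Remark~4.7]{Wagner}; compare \cite{Surgailis}).

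This raises two questions. Is reversibility needed when the particles interact? And does the theorem depend on the special form of the Poisson and Pascal processes? We answer both.
\begin{itemize}
    \item For Poisson and binomial processes, the intertwining relation holds \emph{if and only if} the distribution of the process is invariant. Moreover, if the moments stay finite, so that the relation makes sense, then invariance for \emph{one and two particles} is enough (Theorem~\ref{thm:poisson}).
    \item For the Pascal process, the relation holds if and only if the factorial moment measures are invariant and the time-reversed finite systems are consistent (Theorem~\ref{thm:meixner}). Invariance alone does not suffice (Theorem~\ref{thm:pascal}).
    \item For \emph{every} point process with finite local moments, the relation holds if the labeled system and its time reversal are strongly consistent (Theorem~\ref{thm:general}).
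    \item With the hypotheses of \cite[Theorem~4.4]{Wagner} left unchanged, the statement for general point processes is false, and so is the conclusion that the infinite system is reversible (Theorem~\ref{thm:counter}).
\end{itemize}

The first result rests on an estimate for the commutator just mentioned. Invariance at one density implies invariance at all densities. The infinite dynamics is then an $L^2$-contraction at each of them, and at high density this forces the commutator to vanish. The last result rests on a non-constant bounded harmonic function of the one-particle motion.

Strongly consistent systems are the $n$-point motions of the stochastic flows of Le Jan and Raimond \cite{LeJanRaimond}. Obtaining a stationary random measure from its moment measures is a familiar step in that theory, see \cite{StickyFlows}. On finite sets, labeled particle systems and their time reversals have recently been used by Caputo, Quattropani and Sau \cite{CQS} to study spectral gaps.

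Section~\ref{sec:meixner} sets up the notation and states the results for Poisson, Pascal and binomial processes. Section~\ref{sec:general} states those for general point processes and records two questions that we leave open. Section~\ref{sec:strategy} isolates the main tools, and Section~\ref{sec:proofs} contains the proofs.

\section{Poisson, Pascal and Binomial Processes}
\label{sec:meixner}

\subsection{The Setting}

Let $(E, \mathcal{E})$ be a Borel space with measurable sets $E_1 \subset E_2 \subset \ldots$ whose union is $E$. A measurable set is \emph{bounded} if it lies in some $E_j$. On $\R^d$ we use the usual bounded sets. Let $\cC_n$ be the space of symmetric, bounded, measurable functions on $E^n$ that vanish outside $B^n$ for some bounded $B$, and let $\cC_0 := \R$. Let $\mathbf{N}$ be the space of finite or countable sums of Dirac measures on $E$. For $\mu = \sum_i \delta_{x_i} \in \mathbf{N}$, put
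\begin{align*}
    \mu^{(n)} := \sum_{i_1, \ldots, i_n \text{ distinct}} \delta_{(x_{i_1}, \ldots, x_{i_n})}, \qquad J_n f(\mu) := \int f \dx \mu^{(n)}, \qquad J_0 f := f.
\end{align*}

Throughout, $(\eta_t)_{t \geq 0}$ with laws $(\P_\mu)_{\mu \in \mathbf{N}}$ is a Markov family on $\mathbf{N}$ in the sense of \cite[Sections~2.2 and~4.2]{Wagner}. That is, the points of $\eta_t$ can be enumerated measurably, and the law of $\eta_t$ depends measurably on the sequence of initial positions. We always assume that the number of particles is conserved. The $n$-particle dynamics then defines a semigroup $P_t^{[n]}$ on symmetric functions on $E^n$, with $P_t^{[0]}$ the identity. We also always assume that the system is \emph{consistent} (\cite[Definition~4.1]{Wagner}):
\begin{align}
    \label{eq:consistent}
    \E_\mu \sbra{J_n f(\eta_t)} = J_n P_t^{[n]} f(\mu)
\end{align}
for all $\mu \in \mathbf{N}$, $t \geq 0$, $n \in \N$ and symmetric measurable $f \geq 0$.

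A symmetric measure $\rho$ on $E^n$ is called \emph{invariant} if $\int P_t^{[n]} f \dx \rho = \int f \dx \rho$, and \emph{reversible} if $\int g P_t^{[n]} f \dx \rho = \int f P_t^{[n]} g \dx \rho$, for all $t \geq 0$ and all symmetric measurable $f, g \geq 0$. Both notions refer to unlabeled particles.

A family of Markov semigroups $(P_t^{[n]})_{t \geq 0}$, $n \in \N$, acting on all bounded measurable functions on $E^n$, is \emph{strongly consistent} if any $l$ distinct coordinates of the $n$-particle motion, taken in any order, have transition kernel $P_t^{[l]}$. Such a family defines a conservative and consistent Markov family on $\mathbf{N}$, see \cite[Sections~4.1 and~5.1]{Wagner}. We then call the system itself strongly consistent.

\subsection{Infinite-Dimensional Orthogonal Polynomials}
\label{sec:polynomials}

Let $\zeta$ be a point process with \emph{finite local moments}, meaning $\E[\zeta(B)^n] < \infty$ for all $n$ and all bounded $B$. We write $\pi$ for its distribution and $\rho_n := \E[\zeta^{(n)}]$ for its factorial moment measures. The symbol $\E$ without subscript refers to the system started from $\eta_0 = \zeta$.

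Let $\cP_n$ be the linear span of the functions $J_k f$, $k \leq n$, $f \in \cC_k$, on locally finite configurations. Put $\cP_{-1} := \set{0}$ and $\cP := \bigcup_n \cP_n$, and let $\oP_n$ be the closure of $\cP_n$ in $L^2(\pi)$. Sorting two tuples of particles by the number of particles they share gives, for symmetric $f, g \geq 0$,
\begin{align}
    \label{eq:product}
    J_n f \cdot J_m g = \sum_{k=0}^{\min\set{n,m}} \binom{n}{k} \binom{m}{k} k! \, J_{n+m-k}(f \otimes_k g),
\end{align}
where $(f \otimes_k g)(x,y,z) := f(x,y) g(y,z)$ for $x \in E^{n-k}$, $y \in E^k$, $z \in E^{m-k}$. In particular, $\cP$ is an algebra.

Let $\cD_n \supset \cC_n$ be the space of symmetric measurable $f$ with $J_n \abs{f} \in L^2(\pi)$. By \eqref{eq:product}, $\cD_n \subset L^1(\rho_n) \cap L^2(\rho_n)$. By truncation and dominated convergence, $J_n f \in \oP_n$ for $f \in \cD_n$. The \emph{orthogonal polynomial} with coefficient $f \in \cD_n$ is
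\begin{align*}
    I_n f := \text{orthogonal projection of } J_n f \text{ onto } \cP_{n-1}^\perp \text{ in } L^2(\pi).
\end{align*}
By \eqref{eq:consistent}, the configurations $\eta_t$ have finite local moments exactly when
\begin{align}
    \label{eq:finite}
    \int P_t^{[n]} \one_{B^n} \dx \rho_n < \infty \qquad \text{for all } t \geq 0, \ n \in \N \text{ and bounded } B.
\end{align}
In that case, \eqref{eq:consistent} and Jensen's inequality show that $P_t^{[n]}$ maps $\cC_n$ into $\cD_n$.

\begin{definition}
    The process $\zeta$ has the \emph{intertwining property} if \eqref{eq:finite} holds and, for all $t \geq 0$, $n \in \N_0$ and $f \in \cC_n$,
    \begin{align}
        \label{eq:intertwining}
        \E_\zeta \sbra{I_n f(\eta_t)} = I_n P_t^{[n]} f(\zeta) \qquad \text{almost surely}.
    \end{align}
\end{definition}

Since $I_n f$ is defined only $\pi$-almost surely, the left-hand side needs an interpretation. For the three processes of this section, we take for $I_n f$ the polynomial \eqref{eq:explicit} below, which is defined at every locally finite configuration. For any other $\zeta$, we consider \eqref{eq:intertwining} only when all $\rho_n$ are invariant. Then $F(\zeta) \mapsto F(\eta_t)$ is an $L^2$-isometry on $\cP$ (Lemma~\ref{lem:basic}), and we define $F(\eta_t)$ for $F \in \oP_n$ by continuity. The two interpretations agree when both apply, and they give the ordinary meaning whenever $\pi$ is invariant.

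\subsection{The Meixner Class}

Fix $\sigma \in \set{0, 1, -1}$ and a measure $\alpha$ on $E$ that is finite on bounded sets. We define a family of point processes $\zeta_c$, with distributions $\pi_c$, as follows.
\begin{itemize}
    \item For $\sigma = 0$ and $c > 0$, $\zeta_c$ is the \emph{Poisson process} with intensity measure $c \alpha$.
    \item For $\sigma = 1$ and $c > 0$, $\zeta_c$ is the \emph{Pascal process} with parameters $p = c/(1+c)$ and $\alpha$. Its counts in disjoint sets are independent, and $\E[z^{\zeta_c(B)}] = (1 + c - cz)^{-\alpha(B)}$.
    \item For $\sigma = -1$ and $0 < c < 1$, we require $\alpha \in \mathbf{N}$, and $\zeta_c$ is obtained by keeping each point of $\alpha$ independently with probability $c$. We call it the \emph{binomial process}. This covers the product measures of exclusion processes.
\end{itemize}
In all three cases $\rho_n = c^n \lambda_n$ (see \cite{LastPenrose} and \cite[Proposition~3.4]{Wagner}), where
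\begin{align}
    \label{eq:lambda}
    \lambda_n(\dd(x_1, \ldots, x_n)) := \alpha(\dd x_1) \, (\alpha + \sigma \delta_{x_1})(\dd x_2) \cdots (\alpha + \sigma \delta_{x_1} + \ldots + \sigma \delta_{x_{n-1}})(\dd x_n).
\end{align}
Hence neither \eqref{eq:finite} nor the invariance of $\rho_n$ depends on $c$. For symmetric $f$ on $E^n$, put
\begin{align*}
    D f(x_1, \ldots, x_{n-1}) := \int f(x_1, \ldots, x_{n-1}, y) \, (\alpha + \sigma \delta_{x_1} + \ldots + \sigma \delta_{x_{n-1}})(\dd y).
\end{align*}
The operator $D$ maps $\cC_n$ to $\cC_{n-1}$. Its kernel is non-negative $\lambda_{n-1}$-almost everywhere, also when $\sigma = -1$, so $D$ is a contraction from $L^1(\lambda_n)$ to $L^1(\lambda_{n-1})$. The orthogonal polynomials of $\zeta_c$ are
\begin{align}
    \label{eq:explicit}
    I_n f = \sum_{k=0}^n \binom{n}{k} (-c)^{n-k} J_k D^{n-k} f.
\end{align}
For $\sigma = 0$ this is the multiple Wiener--It\^o integral \cite[Chapter~12]{LastPenrose}. For $\sigma = 1$ it is Wagner's formula \cite[Proposition~3.2]{Wagner} for the infinite-dimensional Meixner polynomials of \cite{Lytvynov}. Lemma~\ref{lem:pairing} below covers all three cases.

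Suppose that $\lambda_n$ is invariant. The \emph{time reversal} of the $n$-particle dynamics is defined on bounded symmetric $g$, up to $\lambda_n$-null sets, by
\begin{align*}
    \int f \, \widehat{P}_t^{[n]} g \dx \lambda_n = \int g \, P_t^{[n]} f \dx \lambda_n, \qquad f \in \cC_n.
\end{align*}
For symmetric $g$ on $E^{n-1}$, let $Ug$ be the symmetrization of $(x_1, \ldots, x_n) \mapsto g(x_1, \ldots, x_{n-1})$. Applied to a configuration of $n$ particles, \eqref{eq:consistent} gives $P_t^{[n]} U = U P_t^{[n-1]}$. Accordingly, we say that \emph{the time reversal is consistent} if $\widehat{P}_t^{[n]} U g = U \widehat{P}_t^{[n-1]} g$ holds $\lambda_n$-almost everywhere for all $t$, $n$ and bounded symmetric $g$.

\subsection{Main Results}

We begin with a criterion that is valid for all three processes.

\begin{theorem}
    \label{thm:meixner}
    For $\sigma \in \set{0, 1, -1}$, the following are equivalent.
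    \begin{enumerate}[\normalfont(a)]
        \item $\zeta_c$ has the intertwining property for some $c$.
        \item $\zeta_c$ has the intertwining property for every $c$.
        \item $D P_t^{[n]} f = P_t^{[n-1]} D f$ holds $\lambda_{n-1}$-almost everywhere for all $t \geq 0$, $n \in \N$ and non-negative $f \in \cC_n$.
        \item All $\lambda_n$ are invariant and the time reversal is consistent.
    \end{enumerate}
    If they hold, then every $\pi_c$ is invariant and \eqref{eq:intertwining} extends to all symmetric $f \in L^2(\lambda_n)$.
\end{theorem}

If all $\lambda_n$ are reversible, then $\widehat{P}_t^{[n]} = P_t^{[n]}$ and (d) holds. Thus Theorem~\ref{thm:meixner} contains both parts of \cite[Theorem~4.4]{Wagner}, whose proof supplies the step from (c) to (b). The next theorem says that for Poisson and binomial processes most of condition (d) is automatic.

\begin{theorem}
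    \label{thm:poisson}
    For $\sigma \in \set{0, -1}$, conditions {\normalfont(a)--(d)} are also equivalent to each of the following.
    \begin{itemize}
        \item[\normalfont(e)] $\pi_c$ is invariant for some $c$.
        \item[\normalfont(f)] $\lambda_1$ and $\lambda_2$ are invariant, and \eqref{eq:finite} holds.
    \end{itemize}
    The requirement \eqref{eq:finite} can be omitted from {\normalfont(f)} if the system is strongly consistent, or $\alpha(E) < \infty$, or $\sigma = -1$.
\end{theorem}

The Pascal process behaves differently.

\begin{theorem}
    \label{thm:pascal}
    Let $\sigma = 1$, and let $\alpha$ be a positive multiple of the Lebesgue measure on $\R$. There is a strongly consistent system for which all $\lambda_n$ and all $\pi_c$ are invariant, but \eqref{eq:intertwining} fails in degree $n = 2$ for every $c > 0$ and $t > 0$.
\end{theorem}

In the system constructed for Theorem~\ref{thm:pascal}, $\alpha$ is invariant, but $\alpha^{\otimes 2}$ is not, because two particles can jump to the same point. So for the Poisson process, one particle would not be enough in (f).

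We also obtain the converse of \cite[Corollary~4.5]{Wagner}.

\begin{corollary}
    \label{cor:reversible}
    For $\sigma \in \set{0, 1, -1}$ and any $c$, the distribution $\pi_c$ is reversible for $(\eta_t)_{t \geq 0}$ if and only if all $\lambda_n$ are reversible.
\end{corollary}

\begin{example}
    Let $0 \leq a \leq 1$, and let $b$ be a smooth, divergence-free vector field on $\R^d$ that is bounded together with its derivatives. With independent Brownian motions $B, B_1, B_2, \ldots$, consider
    \begin{align*}
        \dd X_{k,t} = b(X_{k,t}) \dx t + \sqrt{a} \dx B_t + \sqrt{1-a} \dx B_{k,t}, \qquad k \in \N.
    \end{align*}
    For $d = 1$ and $b = 0$ these are the correlated Brownian motions of \cite{Wagner}. For $b \neq 0$, the Lebesgue measure is not reversible. The system is strongly consistent and preserves volume by Liouville's theorem, so the multiple Wiener--It\^o integrals are intertwiners. In this example one could also condition on $B$ to make the particles independent; Theorem~\ref{thm:poisson} needs no such representation.
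\end{example}

\section{General Point Processes}
\label{sec:general}

In this section, $\zeta$ is any point process with finite local moments. We call $\zeta$ \emph{determinate} if, for each bounded $B$, the law of $\zeta(B)$ is the only probability measure on $\R$ with its moments. A finite exponential moment is sufficient, so the processes $\zeta_c$ above are determinate.

\subsection{Main Result}

\begin{theorem}
    \label{thm:general}
    Let $(P_t^{[n]})$ and $(\widehat{P}_t^{[n]})$ be strongly consistent families, with infinite systems $(\eta_t)_{t \geq 0}$ and $(\widehat{\eta}_t)_{t \geq 0}$. Suppose that
    \begin{align}
        \label{eq:labeled}
        \int g \, P_t^{[n]} f \dx \rho_n = \int f \, \widehat{P}_t^{[n]} g \dx \rho_n
    \end{align}
    for all $t \geq 0$, $n \in \N$ and all measurable $f, g \geq 0$ on $E^n$, symmetric or not. Then $\zeta$ has the intertwining property.

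    If $\zeta$ is determinate, then in addition $(\zeta, \eta_t)$ and $(\widehat{\eta}_t, \zeta)$ have the same law when both systems start from $\zeta$. In particular, $\pi$ is then invariant, and it is reversible if the two families coincide.
\end{theorem}

The first assertion requires no independence properties of $\zeta$, no formula for its polynomials and no growth condition on its moments.

\begin{example}
    Let $E = \Z \times S$ with $S$ a Borel space, and call a set bounded if it meets finitely many cells $\set{i} \times S$. Let $a, b > 0$, and let $\Theta$ be any distribution on the probability measures on $S$. Take independent $\gamma_i \sim \mathrm{Gamma}(a+b)$ and $\nu_i \sim \Theta$, and let $\zeta$ be the Cox process directed by $\sum_i \gamma_i \, \delta_i \otimes \nu_i$.

    At each ring of a Poisson clock, draw new independent $V_i \sim \mathrm{Beta}(a,b)$ and $\nu_j' \sim \Theta$. Given these, the particles move independently. A particle in cell $i$ chooses cell $j = i+1$ with probability $V_i$ and $j = i$ otherwise, and then takes a position in that cell with law $\nu'_j$. If $R_n$ is the $n$-particle kernel of one such step, then $\rho_n(\dd x) R_n(x, \dd y)$ is the $n$-th moment measure of
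    \begin{align*}
        \sum_{i \in \Z} \ \sum_{j \in \set{i, i+1}} \gamma_{ij} \, (\delta_i \otimes \nu_i) \otimes (\delta_j \otimes \nu_j'), \qquad \gamma_{i,i+1} := V_i \gamma_i, \quad \gamma_{ii} := (1 - V_i) \gamma_i.
    \end{align*}
    The $\gamma_{ij}$ are independent gamma variables with shapes $a$ and $b$. Grouping them by $j$ instead of $i$ gives \eqref{eq:labeled}, where $\widehat{P}_t^{[n]}$ is the same system with steps to the left. So $\zeta$ has the intertwining property, although the system is not reversible and the counts of $\zeta$ in disjoint sets are in general dependent. If $S$ is a single point, then $\zeta$ is a Pascal process and the particles are random walks in a beta-distributed environment as in \cite{BarraquandCorwin}, \cite{LeJanLemaire}.
\end{example}

\subsection{Failure of the Unlabeled Version}

It is natural to expect that \cite[Theorem~4.4]{Wagner} holds for every point process under its original hypotheses, namely consistency and reversibility of all $\rho_n$. This is not so.

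\begin{theorem}
    \label{thm:counter}
    There are a conservative, consistent Markov family of particles on $\R$ and a point process $\zeta$, with $\E[e^{r \zeta(B)}] < \infty$ for all $r$ and all bounded $B$, such that:
    \begin{enumerate}[\normalfont(i)]
        \item $\rho_n$ is reversible for every $n \in \N$;
        \item the relation \eqref{eq:intertwining} fails in degree $n = 2$ for every $t > 0$;
        \item $\pi$ is invariant but not reversible for $(\eta_t)_{t \geq 0}$.
    \end{enumerate}
\end{theorem}

Such an example needs infinitely many particles.

\begin{proposition}
    \label{prop:finite}
    Let $\zeta$ be determinate with $\zeta(E) < \infty$ almost surely. If all $\rho_n$ are reversible, then $\pi$ is reversible and $\zeta$ has the intertwining property.
\end{proposition}

\begin{remark}
    Two intermediate cases remain open. We do not know whether \eqref{eq:finite} can be omitted from (f) when $\sigma = 0$, $\alpha(E) = \infty$ and the system is merely consistent. Nor do we know whether the system in Theorem~\ref{thm:counter} can be chosen strongly consistent, with reversibility holding for unlabeled particles only.
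\end{remark}

\section{Strategy for the Proof}
\label{sec:strategy}

Write $T_t F := \E_\zeta[F(\eta_t)]$, and let $\langle \cdot, \cdot \rangle$ be the inner product of $L^2(\pi)$. Consistency says that $T_t$ is triangular with respect to the degree. The intertwining property says that it is block diagonal. All our arguments examine the off-diagonal blocks.

\subsection{Reduction to Orthogonality}

Parts (ii) and (iv) of the next lemma are the argument of \cite{FJRW}, in the present setting.

\begin{lemma}
    \label{lem:basic}
    Let $\zeta$ have finite local moments, and suppose that all $\rho_n$ are invariant.
    \begin{enumerate}[\normalfont(i)]
        \item $\E[F(\eta_t)^2] = \E[F(\zeta)^2]$ for $F \in \cP$, and $T_t$ is a contraction of each $\oP_n$ into itself.
        \item For given $t$, $n$ and $f \in \cC_n$, the relation \eqref{eq:intertwining} holds if and only if $T_t I_n f \perp \cP_{n-1}$.
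        \item If $\zeta$ is determinate, then $\pi$ is invariant, and the law of $(\zeta, \eta_t)$ is determined by the numbers $\E[G(\zeta) F(\eta_t)] = \langle G, T_t F \rangle$, $F, G \in \cP$.
        \item If $\pi$ is reversible, then $\zeta$ has the intertwining property.
    \end{enumerate}
\end{lemma}

\subsection{A Commutator Estimate}

In the Meixner class, the block next to the diagonal can be computed from the following formula. We write $(k)_j := k (k-1) \cdots (k-j+1)$.

\begin{lemma}
    \label{lem:pairing}
    For $\zeta = \zeta_c$, formula \eqref{eq:explicit} holds for all $f \in \cD_n$. Moreover, for $u \in \cD_k$ and $g \in \cC_j$,
    \begin{align}
        \label{eq:pairing}
        \langle J_k u, I_j g \rangle = (k)_j \, c^k (1 + \sigma c)^j \int g \, D^{k-j} u \dx \lambda_j,
    \end{align}
    where the right-hand side is zero if $k < j$. In particular,
    \begin{align}
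        \label{eq:norm}
        \norm{I_n f}_{L^2(\pi_c)}^2 = n! \, c^n (1 + \sigma c)^n \norm{f}_{L^2(\lambda_n)}^2, \qquad f \in \cD_n.
    \end{align}
\end{lemma}

\begin{proposition}
    \label{prop:commutator}
    Suppose that all $\lambda_n$ are invariant. Let $n \in \N$, $f \in \cC_n$ and $\Delta_t f := D P_t^{[n]} f - P_t^{[n-1]} D f$. Then, for every $c$ and $g \in \cC_{n-1}$,
    \begin{align}
        \label{eq:block}
        \langle T_t I_n f, I_{n-1} g \rangle = n! \, c^n (1 + \sigma c)^{n-1} \int g \, \Delta_t f \dx \lambda_{n-1},
    \end{align}
    and
    \begin{align}
        \label{eq:estimate}
        \norm{\Delta_t f}_{L^2(\lambda_{n-1})}^2 \leq \frac{1}{n} \bra{\sigma + \frac{1}{c}} \norm{f}_{L^2(\lambda_n)}^2.
    \end{align}
\end{proposition}

The left-hand side of \eqref{eq:estimate} does not depend on $c$. The factor $\sigma + 1/c$ tends to zero as $c \to \infty$ in the Poisson case and as $c \uparrow 1$ in the binomial case. In the Pascal case it stays above one. This explains the contrast between Theorems~\ref{thm:poisson} and~\ref{thm:pascal}.

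\section{Proofs}
\label{sec:proofs}

\subsection{Orthogonality and the Commutator Estimate}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
    (i) For $f \in \cC_n$, consistency and invariance give $\E[J_n f(\eta_t)] = \int P_t^{[n]} f \dx \rho_n = \E[J_n f(\zeta)]$. Hence $\E[F(\eta_t)] = \E[F(\zeta)]$ for all $F \in \cP$, and we may apply this to $F^2$. By Jensen's inequality, $T_t$ is a contraction. It preserves $\oP_n$ because $T_t J_k f = J_k P_t^{[k]} f$ with $P_t^{[k]} f \in \cD_k$.

    (ii) By (i), both $T_t I_n f$ and $I_n P_t^{[n]} f$ lie in $J_n P_t^{[n]} f + \oP_{n-1}$. The second is the only element of this set that is orthogonal to $\cP_{n-1}$.

    (iii) We use Petersen's theorem \cite{Petersen}: a probability measure on $\R^d$ with finite moments is determined by them if each of its $d$ coordinate marginals is. For bounded $B$, the variable $\eta_t(B)$ has the moments of $\zeta(B)$, and hence its law. So the theorem applies to each finite vector of counts of $\zeta$ and $\eta_t$ in bounded sets. Products of such counts belong to $\cP$, and both claims follow.

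    (iv) For $G \in \cP_{n-1}$, we have $\langle T_t I_n f, G \rangle = \langle I_n f, T_t G \rangle = 0$ by (i). Now apply (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairing}]
    Denote the right-hand side of \eqref{eq:explicit} by $W_n f$. We use generating functions, read as formal power series in the test functions $\phi, \psi \in \cC_1$. For a signed measure $\beta$, let $\lambda_n^\beta$ be given by \eqref{eq:lambda} with $\beta$ in place of $\alpha$. Multiplying out \eqref{eq:lambda} yields a sum over permutations of $\set{1, \ldots, n}$, in which a cycle of length $r$ contributes $\sigma^{r-1} \int \phi^r \dx \beta$ to $\int \phi^{\otimes n} \dx \lambda_n^\beta$. By the exponential formula, with $0^0 = 1$,
    \begin{align*}
        Z_\beta(\phi) := \sum_{n \geq 0} \frac{1}{n!} \int \phi^{\otimes n} \dx \lambda_n^\beta = \exp \bra{\sum_{r \geq 1} \frac{\sigma^{r-1}}{r} \int \phi^r \dx \beta}.
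    \end{align*}
    With $Z := Z_\alpha$, it follows that
    \begin{align*}
        Z(\phi) Z(\psi) = Z(\phi + \psi - \sigma \phi \psi), \qquad Z_{\alpha + \sigma \delta_{x_1} + \ldots + \sigma \delta_{x_k}}(\phi) = Z(\phi) \prod_{i=1}^k \frac{1}{1 - \sigma \phi(x_i)}.
    \end{align*}
    Put $e(\phi) := \sum_n \frac{1}{n!} J_n \phi^{\otimes n}$. This is the product of $1 + \phi(x)$ over the points $x$ of the configuration, and $\E[e(\phi)] = Z(c \phi)$. The second identity above gives
    \begin{align*}
        \sum_{j \geq 0} \frac{1}{j!} W_j \psi^{\otimes j} = Z(-c \psi) \, e \bra{\frac{\psi}{1 + \sigma c \psi}}.
    \end{align*}
    With $\chi := \phi + (1 + \phi) \psi / (1 + \sigma c \psi)$, the first identity then gives
    \begin{align*}
        \sum_{k, j \geq 0} \frac{\langle J_k \phi^{\otimes k}, W_j \psi^{\otimes j} \rangle}{k! \, j!} = Z(-c \psi) Z(c \chi) = Z \big( c \phi \, (1 + (1 + \sigma c) \psi) \big).
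    \end{align*}
    The part of the right-hand side of degree $k$ in $\phi$ and $j$ in $\psi$ vanishes if $k < j$. Otherwise it equals
    \begin{align*}
        \frac{c^k}{k!} \binom{k}{j} (1 + \sigma c)^j \int \psi^{\otimes j} \, D^{k-j} \phi^{\otimes k} \dx \lambda_j.
    \end{align*}
    This is \eqref{eq:pairing} for tensor powers, with $W_j$ in place of $I_j$. Polarization and the monotone class theorem extend it to $u \in \cC_k$ and $g \in \cC_j$. In particular, $W_j g \perp \cP_{j-1}$. Since $W_j g - J_j g \in \cP_{j-1}$, we get $W_j g = I_j g$. The case $k = j$ gives \eqref{eq:norm} on $\cC_n$.

    For $f \in \cD_n$, let $f_i := f \one_{\set{\abs{f} \leq i} \cap E_i^n} \in \cC_n$. Then $J_n f_i \to J_n f$ in $L^2(\pi_c)$, and $f_i \to f$ in $L^1(\lambda_n)$ and $L^2(\lambda_n)$. The operators $D$ and $J_k$ are continuous between the corresponding $L^1$ spaces, so all three formulas pass to the limit.
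\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:commutator}]
    By \eqref{eq:explicit} and consistency,
    \begin{align}
        \label{eq:TI}
        T_t I_n f = \sum_{k=0}^n \binom{n}{k} (-c)^{n-k} J_k P_t^{[k]} D^{n-k} f,
    \end{align}
    and $P_t^{[k]} D^{n-k} f \in \cD_k$. We pair this with $I_{n-1} g$ and use \eqref{eq:pairing}. Only $k = n$ and $k = n-1$ contribute, and they give the two terms of \eqref{eq:block}. By Lemma~\ref{lem:basic}(i), the Cauchy--Schwarz inequality and \eqref{eq:norm},
    \begin{align*}
        \abs{\langle T_t I_n f, I_{n-1} g \rangle} \leq \sqrt{n! \, (n-1)!} \, \big( c (1 + \sigma c) \big)^{n - 1/2} \norm{f}_{L^2(\lambda_n)} \norm{g}_{L^2(\lambda_{n-1})}.
    \end{align*}
    Comparing with \eqref{eq:block}, we obtain
    \begin{align*}
        \abs{\int g \, \Delta_t f \dx \lambda_{n-1}} \leq \sqrt{\frac{1 + \sigma c}{n c}} \, \norm{f}_{L^2(\lambda_n)} \norm{g}_{L^2(\lambda_{n-1})}.
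    \end{align*}
    Letting $g$ run through the truncations of $\Delta_t f$ proves \eqref{eq:estimate}.
\end{proof}

\subsection{Intertwining Relations in the Meixner Class}

\begin{proof}[Proof of Theorem~\ref{thm:meixner}]
    First, (c) implies that all $\lambda_n$ are invariant. Indeed, by induction on $n$, for $0 \leq f \in \cC_n$,
    \begin{align*}
        \int P_t^{[n]} f \dx \lambda_n = \int D P_t^{[n]} f \dx \lambda_{n-1} = \int P_t^{[n-1]} D f \dx \lambda_{n-1} = \int D f \dx \lambda_{n-1} = \int f \dx \lambda_n.
    \end{align*}
    By linearity, (c) then holds for all $f \in \cC_n$.

    (c) $\Rightarrow$ (b). Invariance gives \eqref{eq:finite}. Iterating (c) yields $P_t^{[k]} D^{n-k} f = D^{n-k} P_t^{[n]} f$ $\lambda_k$-almost everywhere. Since $\rho_k = c^k \lambda_k$, we may insert this in \eqref{eq:TI}. By Lemma~\ref{lem:pairing}, the result is $I_n P_t^{[n]} f$.

    (b) $\Rightarrow$ (a) is trivial.

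    (a) $\Rightarrow$ (c). Taking expectations in \eqref{eq:intertwining} gives $\E[I_n f(\eta_t)] = 0 = \E[I_n f(\zeta_c)]$ for $n \geq 1$. The polynomials \eqref{eq:explicit} with $f \in \cC_n$, $n \in \N_0$, span $\cP$. Hence $\E[J_n f(\eta_t)] = \E[J_n f(\zeta_c)]$ for $f \in \cC_n$, which means that $\lambda_n$ is invariant. Thus \eqref{eq:block} applies. Its left-hand side is zero by (a), and $1 + \sigma c > 0$. So $\Delta_t f = 0$ almost everywhere.

    (c) $\Leftrightarrow$ (d). Under either condition all $\lambda_n$ are invariant. For symmetric $u \in L^1(\lambda_n)$ and bounded symmetric $g$, we have $\int u \, U g \dx \lambda_n = \int g \, D u \dx \lambda_{n-1}$. Therefore
    \begin{align*}
        \int f \, \big( \widehat{P}_t^{[n]} U g - U \widehat{P}_t^{[n-1]} g \big) \dx \lambda_n = \int g \, \Delta_t f \dx \lambda_{n-1}, \qquad f \in \cC_n,
    \end{align*}
    which proves the equivalence.

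    Finally, under these conditions $\pi_c$ is invariant by Lemma~\ref{lem:basic}(iii). Thus $T_t$ is a contraction on $L^2(\pi_c)$, and $P_t^{[n]}$ is one on the symmetric functions in $L^2(\lambda_n)$. By \eqref{eq:norm}, $I_n$ extends continuously to the latter space, in which $\cC_n$ is dense. So \eqref{eq:intertwining} extends as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
    By Theorem~\ref{thm:meixner}, conditions (a)--(d) imply (e) and (f). Conversely, if all $\lambda_n$ are invariant, then (c) follows from \eqref{eq:estimate} by letting $c \to \infty$ if $\sigma = 0$ and $c \uparrow 1$ if $\sigma = -1$. Condition (e) implies the invariance of all $\lambda_n$ by \eqref{eq:consistent}. It remains to derive this invariance from (f). Fix $t \geq 0$.

    \emph{The binomial case.} Here $\lambda_n = \alpha^{(n)}$. Start the system from the configuration $\alpha$. By \eqref{eq:consistent} and the invariance of $\lambda_1$ and $\lambda_2$, the variable $\eta_t(B)$ has mean $\alpha(B)$ and variance zero for each bounded $B$. Since $\mathcal{E}$ is countably generated, $\eta_t = \alpha$ almost surely. Now \eqref{eq:consistent} shows that every $\lambda_n$ is invariant. We did not use \eqref{eq:finite}.

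    \emph{The Poisson case.} Let $0 \leq \phi \in \cC_1$, start the system from $\zeta_c$, and put $X_c := c^{-1} \int \phi \dx \eta_t$. By \eqref{eq:product}, $(J_1 \phi)^n = J_n \phi^{\otimes n} + \sum_{k < n} J_k u_k$ with $u_k \in \cC_k$ independent of $c$. By \eqref{eq:consistent} and \eqref{eq:finite},
    \begin{align*}
        \E[X_c^n] = \int P_t^{[n]} \phi^{\otimes n} \dx \alpha^{\otimes n} + O(1/c), \qquad c \to \infty.
    \end{align*}
    The cases $n = 1, 2$ show that $X_c \to \int \phi \dx \alpha$ in $L^2$. As all moments stay bounded, the convergence holds in every $L^n$. Hence $\int P_t^{[n]} \phi^{\otimes n} \dx \alpha^{\otimes n} = (\int \phi \dx \alpha)^n$. By polarization and the monotone class theorem, $\alpha^{\otimes n}$ is invariant.

    \emph{Omitting \eqref{eq:finite} in the Poisson case.} If $\alpha$ is finite, \eqref{eq:finite} is trivial. Suppose that the system is strongly consistent and that $\alpha$ and $\alpha^{\otimes 2}$ are invariant. Let $B$ be bounded, $q_n := P_t^{[n]} \one_{B^n}$ and $x \in E^n$. Start labeled particles at $x_1, \ldots, x_n$, and additional ones at the finitely many points of a Poisson process with intensity measure $j \, \alpha(\, \cdot \cap E_j)$. Let $A$ be the event that the first $n$ particles are in $B$ at time $t$, and let $N$ be the number of additional particles in $B$ at that time. Strong consistency gives
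    \begin{align*}
        \P[A] &= q_n(x), & \E[\one_A N] &= j \int_{E_j} q_{n+1}(x,y) \, \alpha(\dd y), \\
        \E[N] &= j \int_{E_j} q_1 \dx \alpha, & \E[N(N-1)] &= j^2 \int_{E_j^2} q_2 \dx \alpha^{\otimes 2}.
    \end{align*}
    By the second line and invariance, $\E[(N/j - \alpha(B))^2] \to 0$ as $j \to \infty$. The first line then gives $\int q_{n+1}(x,y) \, \alpha(\dd y) = \alpha(B) q_n(x)$. By induction, $\int q_n \dx \alpha^{\otimes n} = \alpha(B)^n < \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pascal}]
    We use a particle version of the Markov chain of Feigin and Tweedie \cite{FeiginTweedie}. Let $A$ be an interval with $\alpha(A) = 1$. At each ring of a Poisson clock of rate one, draw a uniform variable $V \in [0,1]$ and an independent point $Y$ with law $\alpha|_A$. Given these, each particle in $A$ independently jumps to $Y$ with probability $V$. Particles outside $A$ never move. This system is strongly consistent.

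    The restriction of $\lambda_n$ to $A^k \times (\R \setminus A)^{n-k}$ is the product of the restrictions of $\lambda_k$ and $\lambda_{n-k}$. So for invariance it suffices to consider $\lambda_k$ on $A^k$. By the P\'olya urn description of \cite{BlackwellMacQueen}, this measure equals $k! \, \E[\Lambda^{\otimes k}]$, where $\Lambda$ is a Dirichlet process with parameter $\alpha|_A$. One step replaces $\Lambda$ by $(1-V) \Lambda + V \delta_Y$, which has the same law as $\Lambda$ by \cite{Sethuraman}. Hence all $\lambda_n$ are invariant, and so are all $\pi_c$ by Lemma~\ref{lem:basic}(iii).

    Choose a bounded $\phi$ vanishing outside $A$ such that $\int \phi \dx \alpha = 0$, $\int \phi^2 \dx \alpha = 1$, and $\phi^2$ is not almost everywhere constant on $A$. Let $f := \phi^{\otimes 2}$, so that $Df = \phi^2$. On $A^2$, one step maps $f$ to $\frac13 f + \frac13$. On $A$, it maps $\phi^2$ to $\frac12 \phi^2 + \frac12$. Therefore
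    \begin{align*}
        P_t^{[2]} f = \Big( \tfrac12 + e^{-2t/3} \big( f - \tfrac12 \big) \Big) \one_{A^2}, \qquad P_t^{[1]} D f = \Big( 1 + e^{-t/2} (\phi^2 - 1) \Big) \one_A.
    \end{align*}
    Since $D \one_{A^2} = 2 \cdot \one_A$, we find $\Delta_t f = (e^{-2t/3} - e^{-t/2}) (\phi^2 - 1) \one_A$, which is non-zero for $t > 0$. By \eqref{eq:block}, $T_t I_2 f$ is not orthogonal to $\cP_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reversible}]
    Either condition implies the intertwining property: the first by Lemma~\ref{lem:basic}(iv), the second by Theorem~\ref{thm:meixner}(d). By \eqref{eq:pairing}, for $f \in \cC_n$ and $g \in \cC_m$,
    \begin{align*}
        \langle T_t I_n f, I_m g \rangle = \one_{\set{n = m}} \, n! \, c^n (1 + \sigma c)^n \int g \, P_t^{[n]} f \dx \lambda_n.
    \end{align*}
    So all $T_t$ are symmetric on $\cP$ if and only if all $\lambda_n$ are reversible. By Lemma~\ref{lem:basic}(iii), this symmetry is equivalent to the reversibility of $\pi_c$.
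\end{proof}

\subsection{Intertwining Relations for General Point Processes}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    Taking $g = 1$ or $f = 1$ in \eqref{eq:labeled} shows that all $\rho_n$ are invariant for both systems. Let $\widehat{T}_t$ be the analogue of $T_t$ for $(\widehat{\eta}_t)_{t \geq 0}$.

    Let $f \in \cC_n$ and $g \in \cC_m$ be non-negative, $k \leq \min\set{n,m}$ and $l := n + m - k$. In the notation of \eqref{eq:product}, define $f'(x,y,z) := f(x,y)$ and $g'(x,y,z) := g(y,z)$ on $E^l$. By the strong consistency of both families and \eqref{eq:labeled},
    \begin{align*}
        \int (P_t^{[n]} f) \otimes_k g \dx \rho_l = \int g' \, P_t^{[l]} f' \dx \rho_l = \int f' \, \widehat{P}_t^{[l]} g' \dx \rho_l = \int f \otimes_k (\widehat{P}_t^{[m]} g) \dx \rho_l.
    \end{align*}
    Summing over $k$ with the weights of \eqref{eq:product} gives $\langle T_t J_n f, J_m g \rangle = \langle J_n f, \widehat{T}_t J_m g \rangle$. By linearity and Lemma~\ref{lem:basic}(i),
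    \begin{align}
        \label{eq:adjoint}
        \langle T_t F, G \rangle = \langle F, \widehat{T}_t G \rangle, \qquad F, G \in \bigcup_n \oP_n.
    \end{align}
    For $F = I_n f$ and $G \in \cP_{n-1}$, the right-hand side vanishes because $\widehat{T}_t G \in \oP_{n-1}$. Lemma~\ref{lem:basic}(ii) gives the intertwining property. The second assertion follows from \eqref{eq:adjoint} and Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
    By Lemma~\ref{lem:basic}(iii), $\pi$ is invariant. As the particle number is conserved, the finite measure $\E[\one_{\set{\zeta(E) = n}} \zeta^{(n)}]$ is invariant too. It equals $u \rho_n$ with a symmetric density $0 \leq u \leq 1$, so $u \in L^2(\rho_n)$. Since $\rho_n$ is reversible, invariance means $P_t^{[n]} u = u$.

    Let $Q$ be the measure on pairs $(\xi, \xi')$ of unlabeled configurations obtained by taking $\xi$ according to $\rho_n$ and running the dynamics for time $t$. It is symmetric, and
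    \begin{align*}
        \int (u(\xi) - u(\xi'))^2 \dx Q = 2 \int u \, (u - P_t^{[n]} u) \dx \rho_n = 0.
    \end{align*}
    Thus $u(\xi) \, Q(\dd(\xi, \xi'))$ is symmetric, which means that $u \rho_n$ is reversible. This holds for every $n$, and $\zeta(E) < \infty$, so $\pi$ is reversible. Lemma~\ref{lem:basic}(iv) completes the proof.
\end{proof}

\subsection{Construction of the Counterexample}

The process $\zeta$ will consist of clusters of one or two particles. The intensity of the pairs will be reversible, and so will the total intensity of the particles. However, the fraction $m(x)$ of particles at $x$ that belong to a pair will not be constant. The intensity of the unpaired particles is then invariant without being reversible.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
    \emph{Step 1: Weights on $\Z^2$.} For $z \in \Z^2$, let $\abs{z} := \abs{z_1} + \abs{z_2}$ and
    \begin{align*}
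        h(z) := 2^{z_1} + 2^{z_2}, \qquad k(z) := C \, 4^{-\abs{z}}, \qquad s(z) := \tfrac{1}{100} \, 8^{-\abs{z_1}} 16^{-\abs{z_2}},
    \end{align*}
    where $C$ is chosen so that $\sum_z k(z) 2^{z_1} = 1$. Then $k * h = h$, so
    \begin{align*}
        p(x,y) := k(y-x) \frac{h(y)}{h(x)}
    \end{align*}
    is a stochastic matrix. It is reversible with respect to $h^2$.

    Since $\sum_z s(z) 4^{\abs{z}} = \frac{1}{20}$, we have $k * s \leq k/20$ and $s * h \leq h/20$. More precisely, $(s * h)(z) = s_1 2^{z_1} + s_2 2^{z_2}$ with $100 s_1 = \frac{119}{75}$ and $100 s_2 = \frac{2295}{1519}$. As $s_1 \neq s_2$, the function $m := \frac12 (1 + (s*h)/h)$ satisfies
    \begin{align}
        \label{eq:m}
        \tfrac12 \leq m \leq \tfrac{21}{40}, \qquad m(e_1) \neq m(0), \qquad \text{where } e_1 := (1,0).
    \end{align}
    Put $r := \sum_{j \geq 0} (-1)^j \, k * s^{*j}$. This function is even, $\abs{r - k} \leq k/19$ and $r + r * s = k$. Define the symmetric, strictly positive matrices
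    \begin{align*}
        w(y,z) := h(y) h(z) \big( s(z-y) + (1 - m(y)) \one_{\set{y = z}} \big), \qquad H(x,y) := \frac{r(y-x)}{h(x) h(y)},
    \end{align*}
    and, for $x \in \Z^2$,
    \begin{align*}
        M_x(y,z) := w(y,z) \big( H(x,y) + H(x,z) \big).
    \end{align*}
    From $s * h = (2m-1) h$ and $r + r * s = k$, we obtain
    \begin{align}
        \label{eq:rows}
        \sum_z w(y,z) = m(y) h(y)^2, \qquad \sum_z M_x(y,z) = \frac{h(y)}{h(x)} (r + r*s)(y-x) = p(x,y).
    \end{align}
    In particular, $M_x$ is a probability measure on $\Z^2 \times \Z^2$. By \eqref{eq:m} and $r \geq \frac{18}{19} k$,
    \begin{align}
        \label{eq:dominant}
        M_x(y,y) \geq 2 (1 - m(y)) \frac{h(y)}{h(x)} r(y-x) \geq \tfrac{9}{10} \, p(x,y).
    \end{align}

    \emph{Step 2: $M_x$ is a mixture of product measures.} We use the standard decomposition of a diagonally dominant matrix (see \cite{Kaykobad}), after splitting off a term of full support. Enumerate $\Z^2$ as $y_1, y_2, \ldots$ and put $q(y_i) := 2^{-i} \min_{j, l \leq i} M_x(y_j, y_l)$. Then $q$ is strictly positive and summable, and $q^{\otimes 2} \leq M_x/2$. Let $M' := M_x - q^{\otimes 2} \geq 0$. By \eqref{eq:rows} and \eqref{eq:dominant},
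    \begin{align*}
        d(y) := M'(y,y) - \sum_{z \neq y} M'(y,z) \geq \bra{\tfrac{9}{20} - \tfrac{1}{10}} p(x,y) \geq 0.
    \end{align*}
    We have
    \begin{align*}
        M_x = q^{\otimes 2} + \sum_{i < j} M'(y_i, y_j) \, (\delta_{y_i} + \delta_{y_j})^{\otimes 2} + \sum_y d(y) \, \delta_y^{\otimes 2}.
    \end{align*}
    Normalizing the measures in this sum, we obtain a random probability measure $\Lambda_x$ on $\Z^2$ that has full support with positive probability and satisfies
    \begin{align*}
        \E[\Lambda_x^{\otimes 2}] = M_x, \qquad \E[\Lambda_x] = p(x, \cdot \,).
    \end{align*}

    \emph{Step 3: A consistent update on $\Z^2$.} Define the Markov kernels
    \begin{align*}
        R_n((x_1, \ldots, x_n), \cdot \,) := \frac{1}{n} \sum_{i=1}^n \E[\Lambda_{x_i}^{\otimes n}].
    \end{align*}
    A configuration $\xi = \sum_{i=1}^N \delta_{x_i}$ with $1 \leq N < \infty$ is updated to $\xi'$ by means of $R_N$. In words, we pick one of its particles $x_i$ uniformly, sample $\Lambda_{x_i}$, and place $N$ particles independently according to that measure. Then
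    \begin{align}
        \label{eq:onestep}
        \E[(\xi')^{(n)}] = \xi^{(n)} R_n, \qquad n \in \N,
    \end{align}
    because both sides equal $(N-1)_{n-1} \sum_i \E[\Lambda_{x_i}^{\otimes n}]$.

    To obtain a Markov family on all of $\mathbf{N}$, we also need a rule for $N = \infty$, although it is never used when the system starts from $\zeta$. Sample $L > 0$ with $\E[L] = 1$ and $\E[L^2] = \infty$. Given $L$, let the numbers $\xi'(\set{y})$ be independent Poisson variables with means $L \sum_i p(x_i, y)$, where an infinite mean gives the value $\infty$. These means sum to infinity, so $\xi'$ is infinite. Equation \eqref{eq:onestep} is clear for $n = 1$. For $n \geq 2$, both sides give infinite mass to every point: the left-hand side because $\E[L^n] = \infty$, and the right-hand side because $\E[\Lambda_{x_1}^{\otimes n}]$ has full support and occurs infinitely often in the sum. Thus \eqref{eq:onestep} holds for all $\xi$.

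    The kernel $R_1 = p$ is reversible with respect to $h^2$. The kernel $R_2$ is reversible with respect to $w$, since
    \begin{align*}
        w(x,x') \, R_2((x,x'),(y,y')) = \tfrac12 w(x,x') w(y,y') \big( H(x,y) + H(x,y') + H(x',y) + H(x',y') \big).
    \end{align*}

    \emph{Step 4: The particle system.} Let $E := [0,1) \times \Z^2$. A bijection $\Z^2 \to \Z$ identifies $E$ with $\R$, and the bounded sets are those that meet finitely many of the sets $[0,1) \times \set{x}$. We call the first coordinate of a particle its \emph{color}. Colors never change. At each ring of a single Poisson clock of rate one, the particles of each color are updated as in Step~3, independently for different colors.

    A configuration has countably many colors, and they can be listed measurably from the sequence of its points. So this defines a conservative Markov family on $\mathbf{N}$. On the part of $E^n$ where the colors of the $n$ coordinates are prescribed, $\mu^{(n)}$ is a product of factorial measures of the single-color configurations. By \eqref{eq:onestep} and independence, one update therefore satisfies \eqref{eq:consistent}. This identity is preserved under composition and under mixtures, so the system is consistent.

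    \emph{Step 5: The point process.} Let $\mathbf{K}$ be the countable set of configurations of one or two particles on $\Z^2$. Define a measure $\Pi$ on $\mathbf{K}$ by
    \begin{align*}
        \int \varphi \dx \Pi := \sum_x (1 - m(x)) h(x)^2 \varphi(\delta_x) + \frac12 \sum_{x,y} w(x,y) \varphi(\delta_x + \delta_y).
    \end{align*}
    Let $\Phi$ be a Poisson process on $[0,1) \times \mathbf{K}$ with intensity measure $\dd u \otimes \Pi$, and put
    \begin{align*}
        \zeta := \sum_{(u, \xi) \in \Phi} \delta_u \otimes \xi, \qquad N_x := \zeta([0,1) \times \set{x}).
    \end{align*}
    Almost surely, different clusters have different colors. By \eqref{eq:rows}, $\E[N_x] = h(x)^2$. For bounded $B$, the variable $\zeta(B)$ is thus at most twice a Poisson variable with finite mean, so all its exponential moments are finite.

    By the multivariate Mecke formula \cite[Chapter~4]{LastPenrose}, $\rho_n$ is a sum over the partitions of $\set{1, \ldots, n}$ into blocks of size one or two. Each term is a product, with the factor $h(x)^2 \dx u$ for each block of size one and the factor $w(x,y) \dx u \, \delta_u(\dd u')$ for each block of size two. Under such a term, almost everywhere, two coordinates have the same color exactly when they are in the same block. One update therefore acts on the blocks independently, by $R_1$ or $R_2$. By Step~3, each term is reversible for one update, and hence for the process in continuous time. This proves (i). By Lemma~\ref{lem:basic}(iii), $\pi$ is invariant.

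    \emph{Step 6: Failure of the intertwining relation.} Define a function $\varphi$ on $\mathbf{K}$ and a centered function $F$ of $\zeta$ by
    \begin{align*}
        \varphi(\xi) := \frac{\one_{\set{\xi = \delta_0}}}{(1 - m(0)) h(0)^2} - \frac{\one_{\set{\xi = 2 \delta_0}}}{w(0,0)}, \qquad F := \sum_{(u, \xi) \in \Phi} \varphi(\xi) - \int \varphi \dx \Pi.
    \end{align*}
    We claim that $F \in \oP_2$. The number of clusters equal to $2 \delta_0$ is half the number of ordered pairs of particles at site $0$ with the same color, so it belongs to $\cP_2$. The number of clusters equal to $\delta_0$ is $N_0 - J_2 v$, where $J_2 v$ counts the ordered pairs of particles of the same color whose first member is at site $0$. Here $v \geq 0$ can be taken symmetric, and $J_2 v \leq N_0$ almost surely, so $v \in \cD_2$. This proves the claim.

    For $g \in \cC_1$, the covariance formula for the Poisson process $\Phi$ gives
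    \begin{align*}
        \langle F, J_1 g \rangle = \int_0^1 \! \int \varphi(\xi) \bra{\int g(u,x) \, \xi(\dd x)} \Pi(\dd \xi) \dx u = \bra{1 - \tfrac12 \cdot 2} \int_0^1 g(u, 0) \dx u = 0.
    \end{align*}
    Thus $F \in \oP_2 \cap \cP_1^\perp$, which is the closure of $\set{I_2 f : f \in \cC_2}$. If \eqref{eq:intertwining} held at time $t$ for all $f \in \cC_2$, then $T_t F$ would be orthogonal to $\cP_1$.

    Let $(\xi_t)_{t \geq 0}$ be the evolution of a single cluster, and let $p_t$ be the one-particle transition matrix. Then $T_t F = \sum_{(u, \xi) \in \Phi} \E_\xi[\varphi(\xi_t)] - \int \varphi \dx \Pi$, and the covariance formula gives
    \begin{align*}
        \langle T_t F, N_x \rangle = \int \xi(\set{x}) \, \E_\xi[\varphi(\xi_t)] \, \Pi(\dd \xi).
    \end{align*}
    By the reversibility of $h^2$, the clusters of one particle contribute
    \begin{align*}
        \frac{(1 - m(x)) h(x)^2 p_t(x,0)}{(1 - m(0)) h(0)^2} = \frac{1 - m(x)}{1 - m(0)} \, p_t(0,x).
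    \end{align*}
    By the reversibility of $w$ and consistency, the clusters of two particles contribute
    \begin{align*}
        - \frac{\Pi(\set{2 \delta_0})}{w(0,0)} \, \E_{2 \delta_0}[\xi_t(\set{x})] = - p_t(0,x).
    \end{align*}
    Altogether,
    \begin{align*}
        \langle T_t F, N_x \rangle = \frac{m(0) - m(x)}{1 - m(0)} \, p_t(0,x).
    \end{align*}
    For $x = e_1$ and $t > 0$, this is non-zero by \eqref{eq:m}. This proves (ii). By Lemma~\ref{lem:basic}(iv), $\pi$ is not reversible, which completes the proof of (iii).
\end{proof}

\end{document}
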